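# Option Pricing with the Natural Martingale for Pure-Jump Fluctuations. Exact Criterion for an Equivalent Measure and Application to Truncated Lévy Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For pure-jump fluctuations, Kleinert's natural martingale measure is singular to the physical measure. Under a mild assumption on the jumps, we find a necessary and sufficient condition for its option prices, at all strikes and maturities together, to come from an *equivalent* martingale measure. For truncated Lévy distributions the condition holds exactly when the index exceeds one. Otherwise the prices admit a free lunch with bounded risk.

## I. Introduction

Kleinert [1] proposed to price options on a stock with non-Gaussian returns by keeping the observed distribution and shifting its drift. He called this the *natural martingale* and evaluated it for truncated Lévy distributions [2,3]. In mathematical finance it is known as the mean-correcting measure [4].

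His derivation replaces powers of the price increment by their averages. When there are jumps, this balances the hedged portfolio only in the mean, as in Merton's model [5], and a hedging error remains [6]. The usual justification by a change of measure also fails. Without a Gaussian component, the shifted and unshifted processes have mutually singular laws [7,8].

Yao, Yang and Yang [9] showed that the natural price of a single call is nevertheless free of arbitrage. This is a weak test, because the admissible prices of one call typically fill the whole interval between the trivial bounds [10]. It leaves open whether one equivalent martingale measure gives *all* the natural prices.

Processes with prescribed one-time distributions have been studied in several settings. These include weak Brownian motions [11], local Lévy models [12], entropy minimization [13], and transport with jumps [14]. As far as we know, none of these works decides the question, which combines equivalence, the martingale property, and a continuum of maturities reaching down to zero.

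In this paper we decide it for every Lévy process whose jump measure has a positive lower density bound on some interval. The answer depends only on an almost sure short-time limit (Result 1). We also derive an integral test for finite relative entropy (Result 2). For regularly varying small jumps both criteria become explicit and sharp, and they differ (Result 3). Truncated Lévy distributions are treated in Result 4.

## II. Natural Prices and Gaussian Fluctuations

Let $r$ be the interest rate and write $S(t)=S(0)e^{rt+X_t}$ for $0\le t\le T$. Under the physical measure $P$, let $X$ be a Lévy process with Gaussian variance $\sigma^2$, Lévy measure $\nu$, and $\langle e^{X_1}\rangle<\infty$. Brackets denote $P$-expectations, and $\mathcal F_t$ is the completed filtration of $X$. As in [1], the Hamiltonian $H$ is defined by

$$
\langle e^{-ipX_t}\rangle=e^{-tH(p)},\qquad R(p)\equiv\operatorname{Re}H(p)=\tfrac12\sigma^2p^2+\int(1-\cos pz)\,\nu(dz).\tag{1}
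$$

The natural martingale replaces $X_t$ by $X_t+ct$, where $c=-\log\langle e^{X_1}\rangle$ is the interest rate minus the growth rate of the stock. A call with strike $K$ and maturity $t$ then costs

$$
O(K,t)=e^{-rt}\big\langle (S(0)e^{rt+X_t+ct}-K)^+\big\rangle .\tag{2}
$$

For $c=0$ no change of measure is needed, so **we assume $c\ne0$ throughout**.

Let $D_t$ be the law of $X_t$, and $q_t$ that of $X_t+ct$. We use the same symbols for their densities. The total variation norm is written $\|\cdot\|$, and $C$ denotes constants that may change.

We call $Q$ a *supporting measure* if

- $Q$ is equivalent to $P$ on $\mathcal F_T$;
- $e^{X_t}$ is a $Q$-martingale;
- $X_t$ has law $q_t$ under $Q$ for every $t\le T$.

The last requirement says exactly that $Q$ gives all the prices (2).

Supporting measures can be joined. Take dates $0=T_0<\dots<T_k=T$. The increment processes on the intervals between them are independent under $P$. If each has a supporting measure, then their product is a supporting measure, because $q_s*q_t=q_{s+t}$. Under this product,

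$$
X_t-X_{T_i}\ \text{is independent of }\mathcal F_{T_i}\text{ and has law }q_{t-T_i}\quad\text{for all } i \text{ and } t>T_i.\tag{3}
$$

Options monitored on the dates $T_i$ then also have their natural prices.

If $X$ contains a Brownian part $\sigma W$ with $\sigma>0$, the Girsanov density $\exp(cW_T/\sigma-c^2T/2\sigma^2)$ turns $P$ into the natural measure itself. For $\sigma=0$ this is impossible, since the drift can be read off the path by subtracting the compensated jumps. The constructions below concern $\sigma=0$.

## III. Non-Gaussian Distributions

### A. Smoothness

We shall often assume

$$
R(p)/p\to\infty\qquad(p\to\infty).\tag{A}
$$

Under (A), Fourier inversion shows that $D_t(x)$ is smooth in $t>0$ and $x$, and entire in $x$. It is therefore positive almost everywhere, and $D_t=D_{t/2}*D_{t/2}$ makes it positive everywhere.

Deleting the jumps with $|z|>1$ changes $R$ by a bounded amount. It leaves a smooth Hamiltonian with polynomially bounded derivatives. Hence $D_t$ has a Schwartz function as a convolution factor, and $\|D_t'\|$ is finite. By the semigroup property, $\|D_t'\|$ is nonincreasing in $t$.

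For $\sigma=0$, condition (A) also forces

$$
\int_{|z|\le\epsilon}|z|\,\nu(dz)=\infty\qquad\text{for all }\epsilon>0,\tag{4}
$$

since otherwise $R(p)=o(p)$ by dominated convergence.

### B. Changing the Jump Rates

A *tilt* is a predictable signed measure $b_t(dz)=h_t(z)\nu(dz)$, carried by a fixed compact set, with

$$
|h|\le\tfrac12,\qquad \Lambda_T\equiv\int_0^T\!dt\int h_t^2\,d\nu<\infty\quad\text{a.s.}
$$

Let $Z$ be the stochastic exponential of the integral of $h$ against the compensated jump measure. It is a strictly positive local martingale. If $\int_0^T\|b_t\|dt<\infty$, then

$$
Z_t=e^{-\int_0^tb_u(\mathbb R)du}\prod_{u\le t,\ \Delta X_u\neq0}\big(1+h_u(\Delta X_u)\big).\tag{5}
$$

For every real $m$ we have $(1+h)^m-1-mh\le C_mh^2$, so $Z_t^me^{-C_m\Lambda_t}$ is a supermartingale. Consequently, if $\Lambda_T$ is bounded, then $Z$ is a true martingale and all positive and negative moments of $Z_T$ are finite.

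Whenever $Z$ is a martingale, Girsanov's theorem [15, Sec. III.3] gives the dynamics under $Q=Z_TP$. The jump rate becomes $\nu+b_t$, and the generator gains the term $\int[f(x+z)-f(x)]b_t(dz)$. Thus $e^X$ is a local martingale if

$$
\int(e^z-1)\,b_t(dz)=c.\tag{6}
$$

If moreover $X_t$ has law $q_t$ for all $t$, this positive local martingale has constant expectation. It is then a martingale, and $Q$ is a supporting measure.

### C. Fokker-Planck-Type Equation

Consider a tilt $b_u(X_{u-},dz)$ with $\|b_u(x,\cdot)\|$ bounded on $[s,T]\times\mathbb R$. Define bounded operators $\mathcal B_u$ on signed measures by

$$
\int f\,d(\mathcal B_u\mu)=\iint[f(x+z)-f(x)]\,b_u(x,dz)\,\mu(dx).
$$

Apply Itô's formula to $u\mapsto\int f(X_u+y)D_{t-u}(dy)$ with $f\in C_c^\infty$. This shows that the tilted laws $\mu_t$ of $X_t$ satisfy

$$
\mu_t=D_{t-s}*\mu_s+\int_s^tD_{t-u}*\mathcal B_u\mu_u\,du .\tag{7}
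$$

Under (A) and for $s>0$, differentiating $D_{t-u}*q_u=D_t(\cdot-cu)$ in $u$ gives

$$
q_t=D_{t-s}*q_s-\int_s^tD_{t-u}*(cq_u')\,du .\tag{8}
$$

To compare these equations, suppose that a bounded family $d_t$ of signed measures satisfies

$$
d_t=D_{t-s}*d_s+\int_s^tD_{t-u}*(\mathcal B_ud_u+e_u)\,du .\tag{9}
$$

Let $V_{u,t}\mu$ be the law at time $t$ of the tilted process started at time $u$ with law $\mu$. Extended linearly, $V_{u,t}$ is a contraction. By (7) and Fubini's theorem, $V_{s,t}d_s+\int_s^tV_{u,t}e_u\,du$ solves (9). Gronwall's inequality shows that the solution is unique. Hence

$$
\|d_t\|\le\|d_s\|+\int_s^t\|e_u\|\,du .\tag{10}
$$

The size of $\mathcal B_u$ does not enter this bound.

### D. Replacing a Drift by Jumps

We say that a signed kernel $G(x,dz)$ *carries the current* $w(x)$ if, for all $f\in C_c^\infty$ and all $x$,

$$
\iint[f(y+z)-f(y)]\,G(y,dz)\,dy=\int wf',\qquad \int(e^z-1)\,G(x,dz)=w(x).\tag{11}
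$$

The first identity makes the jumps move probability as a drift would. The second gives them the same effect on the expected return at every point.

Assume (4) and

$$
\nu(dz)\ge a\,dz\ \text{ on some bounded open interval }J,\text{ with }a>0.\tag{L}
$$

We show that (11) can be solved exactly with an arbitrarily small fraction of $\nu$.

Fix $\eta>0$ and $\epsilon\in(0,1]$. By (4) there is a finite signed measure $\beta$ with

$$
|\beta|\le\tfrac12\eta\nu,\qquad \operatorname{supp}\beta\subset[-\epsilon,\epsilon],\qquad\int(e^z-1)\,d\beta=\int|e^z-1|\,d|\beta|=1.\tag{12}
$$

Indeed, take a multiple of $\operatorname{sgn}(z)1_{\{\epsilon'<|z|\le\epsilon\}}\nu(dz)$ with $\epsilon'$ small.

Let $w\in C_c^\infty$. The kernel $w(x)\beta(dz)$ satisfies the second identity in (11). Its error in the first follows from

$$
f(x+z)-f(x)=(e^z-1)f'(x)+\int_0^z(e^{z-y}-1)(f''-f')(x+y)\,dy .
$$

The error equals $\int v\,(f''-f')$, where

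$$
v(x)=\int\beta(dz)\int_0^z(e^{z-y}-1)\,w(x-y)\,dy,\qquad \|v\|_{C^2}\le\epsilon\|w\|_{C^2}.
$$

To cancel it, choose $\kappa_1,\kappa_2\in C_c^\infty(J)$ with

$$
\int\kappa_1=\int\kappa_2=1,\qquad\int e^z\kappa_1=1,\qquad\int e^z\kappa_2=-1,
$$

and set

$$
\Gamma(x,y)=\partial_x^2[v(x)\kappa_1(y-x)]+\partial_x[v(x)\kappa_2(y-x)].
$$

Then

$$
\int\Gamma\,dx=0,\qquad\int\Gamma\,dy=v''+v',\qquad\int e^y\,\Gamma\,dy=(ve^x)''-(ve^x)'=e^x(v''+v').
$$

So $\Gamma(x,x+z)dz$ contributes $-\int v(f''-f')$ to the first identity in (11), and nothing to the second. Therefore

$$
G[w](x,dz)=w(x)\beta(dz)+\Gamma(x,x+z)\,dz
$$

carries $w$ exactly.

We have $|\Gamma(x,x+z)|\le C\epsilon\|w\|_{C^2}1_J(z)$, where $C$ depends only on $\kappa_1,\kappa_2$. Choosing $C\epsilon\le\eta a/2$ gives

$$
|G[w](x,\cdot)|\le\|w\|_{C^2}\,\gamma\qquad\text{for a finite measure }\gamma\le\eta\nu\text{ independent of }w.\tag{13}
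$$

The kernel vanishes when $x$ is at distance more than 1 from the support of $w$.

## IV. Martingales

### A. Necessary Conditions

Let $X$ be any Lévy process as in Section II, and let $Q$ be a supporting measure with density process $Z_t$. By Blumenthal's zero-one law, $Z_t\to1$ almost surely and in $L^1$ as $t\to0$.

For $t=\pi/(|c|p)$, the shift $ct$ reverses the sign of $e^{-ipX_t}$. Hence

$$
2e^{-\pi R(p)/(|c|p)}=\big|\langle(Z_t-1)e^{-ipX_t}\rangle\big|\le\langle|Z_t-1|\rangle\to0\qquad(p\to\infty).
$$

This proves (A). We may therefore define the right-continuous process

$$
\rho_t=\frac{q_t(X_t)}{D_t(X_t)}=\frac{D_t(X_t-ct)}{D_t(X_t)} .
$$

Let $\mathcal G_t=\sigma(X_u:t\le u\le T)$. The increments after $t$ are independent of $\mathcal F_t$, so

$$
\rho_t=\langle Z_t\mid X_t\rangle=\langle Z_t\mid\mathcal G_t\rangle\ge\big\langle\inf\nolimits_{u\le s}Z_u\mid\mathcal G_t\big\rangle\qquad(t\le s).
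$$

As $t\downarrow0$, the fields $\mathcal G_t$ increase to $\mathcal F_T$, up to null sets. We argue as in Hunt's lemma. By martingale convergence, the right side tends almost surely to $\inf_{u\le s}Z_u$ along the rationals. Using right-continuity and then letting $s\to0$, we obtain

$$
\liminf_{t\downarrow0}\frac{D_t(X_t-ct)}{D_t(X_t)}\ge1\qquad P\text{-almost surely.}\tag{B}
$$

A failure of (A) can be exploited by an explicit strategy. There are then $p_n\to\infty$ such that, with $t_n=\pi/(|c|p_n)$, the numbers $\epsilon_n=e^{-t_nR(p_n)}$ stay above some $\epsilon>0$. Choose phases so that the discounted European payoffs $f_n=\cos(p_nX_{t_n}+\theta_n)$ have mean $\epsilon_n$. Their natural prices are $-\epsilon_n$, so buying one yields the gain $f_n+\epsilon_n\ge-1$.

The variables $f_n-\epsilon_n$ are bounded, centered and $\mathcal F_{t_n}$-measurable. By the zero-one law they tend weakly to zero in $L^2$. By Mazur's lemma, suitable finite convex combinations tend to zero in norm. The corresponding static portfolios never lose more than 1, and gain more than $\epsilon$ with probability tending to one. This is a *free lunch with bounded risk*.

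### B. Construction of a Supporting Measure

Now assume $\sigma=0$, (A), (B) and (L). Applying the kernels of Section III D to every path from time zero could destroy equivalence. We therefore switch them on at a positive random time. Paths that have already switched carry the missing current for the others.

**1. The initial tilt.** Let $\delta_n=2^{-n-2}$ for $n\ge0$. By (12), choose finite signed measures $\beta^{(n)}$ on $[-1,1]$ that satisfy (6) and $|\beta^{(n)}|\le\delta_n\nu/4$. By (B), choose $T=t_0>t_1>\dots\to0$ so that, for $n\ge1$,

$$
t_n\|\beta^{(n)}\|\le4^{-n},\qquad P\Big(\inf_{0<t\le t_n}\rho_t<e^{-\delta_n/2}\Big)\le2^{-n}.
$$

On $(t_{n+1},t_n]$ put $\delta(t)=\delta_n$ and $\beta_t=\beta^{(n)}$. Let $Z^0$ be the martingale belonging to the tilt $\beta_t=h_t\nu$. By (5), $\log Z^0_t$ is bounded above by the increasing process

$$
Y_t=\sum_{u\le t}|h_u(\Delta X_u)|+\int_0^t\|\beta_u\|\,du .
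$$

For $n\geq1$ we have $\langle Y_{t_n}\rangle\le3\cdot4^{-n}$, so the probabilities $P(Y_{t_n}>\delta_n/2)$ are summable. By Borel–Cantelli, almost surely $Z^0_t\le e^{\delta(t)}\rho_t$ for all sufficiently small $t$.

**2. The switching time.** Enlarge the space by an independent uniform variable $U\in(0,1)$, known at time zero. With $\inf\emptyset=\infty$, define

$$
\tau=\inf\{t\in(0,T]:\ Z^0_t>e^{\delta(t)}\rho_t\ \text{ or }\ U<2\delta(t)\}.
$$

This stopping time is almost surely positive. The unswitched paths have the distribution

$$
m_t(dx)=\langle Z^0_t\,1_{\{\tau>t,\ X_t\in dx\}}\rangle .
$$

By the definitions of $\tau$ and $\rho_t$,

$$
m_t\le(1-2\delta(t))\,e^{\delta(t)}q_t\le(1-\delta(t))\,q_t .\tag{14}
$$

We fix a jointly measurable density $m_t(x)$ obeying (14) everywhere. Fatou's lemma gives $\|m_t\|\to1$ as $t\to0$.

**3. The tilt after switching.** Let $\varphi_j=\varphi(\cdot-j)$, $j\in\mathbb Z$, be a smooth nonnegative partition of unity, with $\varphi$ supported in $[-1,1]$. For $t\in(t_{n+1},t_n]$ put $G_t^j=G[cq_t\varphi_j]$. This kernel vanishes for $|x-j|>2$.

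On $[t_{n+1},t_n]\times[j-2,j+2]$ the density $q$ is smooth and bounded below. We can therefore choose $\eta=\eta_{n,j}$ in (13) so that $|G^j_t(x,\cdot)|\le\delta_nq_t(x)\nu/20$.

For $3\le N\le\infty$ define

$$
b_t^N(x,\cdot)=\frac{\sum_{|j|\le N}G_t^j(x,\cdot)-m_t(x)\beta_t}{q_t(x)-m_t(x)} .\tag{15}
$$

At most five terms of the sum are nonzero, so (14) gives $|b^N_t|\le\nu/2$. For $N=\infty$, Eq. (11) gives

$$
\int(e^z-1)\,b^\infty_t(x,dz)=\frac{cq_t-cm_t}{q_t-m_t}=c .
$$

Use the tilt $\beta_t$ for $t\le\tau$ and $b^N_t(X_{t-},\cdot)$ for $t>\tau$. Call its exponential $Z^N$. It is well defined and positive also for $N=\infty$, because $\tau>0$ and each path is bounded.

For finite $N$, the tilt has bounded mass on $[s,T]$ for every $s>0$. Hence $\langle Z^N_T\rangle=\langle Z^N_s\rangle$, and Fatou's lemma as $s\to0$ shows that this equals 1. Thus $Q^N=Z_T^NP$ is a probability measure.

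**4. The one-time distributions.** Let $N$ be finite, and let $\mu^N_t$ be the law of $X_t$ under $Q^N$. Write $\mathcal B^0_u$ and $\mathcal B_u^N$ for the operators of $\beta_u$ and $b_u^N$. The unswitched part of $\mu^N_u$ is $m_u$. The derivation of (7) therefore applies with the source term

$$
\mathcal B^0_um_u+\mathcal B^N_u(\mu^N_u-m_u).
$$

Put $\chi_N=\sum_{|j|\le N}\varphi_j$. Equations (11) and (15) give

$$
\mathcal B^0_um_u+\mathcal B^N_u(q_u-m_u)=-(cq_u\chi_N)'.
$$

Subtracting (8), we find that $d_t=\mu^N_t-q_t$ solves (9) with $\mathcal B_u=\mathcal B_u^N$ and $e_u=(cq_u(1-\chi_N))'$. Both $\mu_s^N$ and $q_s$ dominate $m_s$, so (10) yields

$$
\|\mu^N_t-q_t\|\le2(1-\|m_s\|)+C\int_s^t\!du\int_{|x|\ge N}(|q_u'|+q_u)\,dx .
$$

Let $N\to\infty$, using dominated convergence, and then $s\to0$. This proves $\|\mu^N_t-q_t\|\to0$.

**5. Removing the cutoff.** Let $\zeta_N$ be the first time at which $|X|\ge N-2$. Up to $\zeta_N$, the tilts with indices $N$ and $\infty$ agree and satisfy (6).

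Under $Q^N$ and up to $\zeta_N$, the jump rate is at most $3\nu/2$. The drift is $-\int(e^z-1-z1_{|z|\le1})(\nu+b_t)(dz)$, which is bounded uniformly in $N$. Doob's inequality for the compensated small jumps, together with the rate bound for the large jumps, gives $Q^N(\zeta_N\le T)\to0$.

Since $Z^\infty_T=Z^N_T$ on $\{\zeta_N>T\}$, it follows that $\langle Z_T^\infty\rangle=1$ and $Z_T^N\to Z_T^\infty$ in $L^1$. So $X_t$ has law $q_t$ under the equivalent measure $Z_T^\infty P$. By Section III B, $e^X$ is a martingale under this measure. Averaging over $U$ preserves all three properties.

The conditions do not involve $T$, so we may also join intervals as in Section II. We have proved the main result.

> **Result 1.** If a supporting measure exists, then (A) and (B) hold. Under (L) the converse is true for every horizon $T$, and the measure can be chosen to satisfy (3) on any given finite set of dates.

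For $\sigma=0$, property (3) cannot hold on all dates at once, since $Q$ would then be the singular natural measure.

### C. Relative Entropy

Suppose that a supporting measure has finite entropy $I=\langle Z_T\log Z_T\rangle$. Put

$$
s_n=2^{-n},\qquad p_n=\max\{p\ge0:R(p)\le2^n\}.
$$

By (A), $s_np_n\to0$. The $P$-martingale $M^n_t=e^{-ip_nX_t+tH(p_n)}$ has modulus at most $e$ on $[0,s_n]$. Its $Q$-expectation is $e^{-ip_nct}$.

For large $n$, set $\Delta_n=\operatorname{Im}(M^n_{s_n/2}-M^n_{s_n})$. Its $Q$-expectation $g_n$ satisfies

$$
|g_n|=|\sin(cp_ns_n)-\sin(cp_ns_n/2)|\ge|c|p_ns_n/4 .
$$

Under $P$, the $\Delta_n$ are martingale differences on disjoint time intervals. Each lies conditionally in an interval of length $2e$. Hoeffding's lemma gives, for finite sums,

$$
\log\big\langle e^{\sum\theta_n\Delta_n}\big\rangle\le\tfrac12e^2\sum\theta_n^2 .
$$

Insert this into the entropy inequality $\langle Z_TF\rangle\le I+\log\langle e^F\rangle$, with $F=\sum\theta_n\Delta_n$ and $\theta_n=g_n/e^2$. We obtain $\sum g_n^2\le2e^2I$, and hence $\sum(s_np_n)^2<\infty$. The argument parallels Zygmund's estimate for lacunary Fourier coefficients [16].

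The set $\{p\geq0: 2^{n-1}<R(p)\le2^n\}$ contributes at most $2(s_np_n)^2$ to the integral of $p/R^2$. This proves the following, with no regularity assumption on $\nu$.

> **Result 2.** A supporting measure of finite relative entropy can exist only if
> $$\int^\infty\frac{p\,dp}{R(p)^2}<\infty .\tag{E}$$

## V. Option Pricing for Specific Distributions

Throughout this section $\sigma=0$.

### A. A Test for Condition (B)

Assume (A). Suppose that, for $s=2^{-n}$ with $n$ large, there are $\lambda_s\ge0$ such that

$$
s\lambda_s\to0,\qquad\sum_{s=2^{-n}}s\,\|g_s\|<\infty,\qquad\text{where } g_s=(|D_s'|-\lambda_sD_s)^+ .\tag{16}
$$

We show that (B) follows. Put $\ell=2|c|s$. Integrating $|D_s'|\le\lambda_sD_s+g_s$ gives, for $s\le t<2s$,

$$
D_s(x-ct)\ge e^{-\lambda_s\ell}D_s(x)-\int_{-\ell}^\ell g_s(x+y)\,dy .
$$

The semigroup and Markov properties give $\rho_t=\langle D_s(X_s-ct)/D_s(X_s)\mid\mathcal G_t\rangle$. Therefore

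$$
\rho_t\ge e^{-\lambda_s\ell}-\langle F_s\mid\mathcal G_t\rangle,\qquad F_s=\frac{1}{D_s(X_s)}\int_{-\ell}^\ell g_s(X_s+y)\,dy .
$$

Here $\langle F_s\rangle=2\ell\|g_s\|$. Doob's maximal inequality over rational $t$, with right-continuity, yields

$$
P\Big(\inf_{s\le t<2s}\rho_t<e^{-\lambda_s\ell}-\epsilon\Big)\le\frac{4|c|s\|g_s\|}{\epsilon}.
$$

By (16) and Borel–Cantelli, (B) holds.

### B. Regularly Varying Small Jumps

Let $k$ be positive, continuous, strictly increasing, and regularly varying at infinity with index $\alpha\in(0,2)$. Suppose that $\nu$ has a density near the origin with

$$
\nu(z)\asymp k(1/|z|)/|z|,\qquad0<|z|\le z_0,\tag{17}
$$

where $\asymp$ means that the ratio lies between two positive constants. Then (L) holds, and Karamata's theorem [17] gives $R(p)\asymp k(p)$.

For large $\lambda$ and $0<|z|\le z_0$ we have $k(\lambda)e^{-\lambda|z|}\le Ck(1/|z|)$. For $\lambda|z|\le1$ this follows from monotonicity. For $\lambda|z|>1$ it follows from Potter's bound $k(\lambda)\le C(\lambda|z|)^2k(1/|z|)$ [17].

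For small $t$, define $\lambda=\lambda(t)$ by $t\,k(\lambda)=C_0$, with $C_0$ a sufficiently large constant. Then

$$
t\,\nu(z)\ge e^{-\lambda|z|}/|z|,\qquad0<|z|\le z_0 .\tag{18}
$$

The right side is the Lévy density of the Laplace distribution $\frac\lambda2e^{-\lambda|x|}$. Any convolution $F$ of this distribution with a finite positive measure satisfies $|F'|\le\lambda F$.

Assume (A), which now says $t\lambda(t)\to0$. We supply the missing Laplace jumps by setting

$$
\omega(dz)=1_{|z|>z_0}\,e^{-\lambda|z|}\,dz/|z|,\qquad\mu=\sum_{j\ge1}\omega^{*j}/j!,\qquad\|\mu\|\le Ce^{-\lambda z_0}.
$$

The function $F=D_t+D_t*\mu$ is a multiple of an infinitely divisible density with Lévy measure $t\nu+\omega$. By (18) it has the Laplace distribution as a factor. Hence

$$
|D_t'|\le\lambda D_t+(\lambda D_t+|D_t'|)*\mu .
$$

Once $\|\mu\|\le\frac12$, integration gives $\|D_t'\|\le3\lambda$. The same inequality then gives

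$$
\|(|D_t'|-\lambda D_t)^+\|\le4\lambda\|\mu\|\to0 .
$$

Thus (16) holds. In the class (17), condition (A) therefore implies (B).

### C. An Explicit Supporting Measure

In addition to (17), assume (E) and the tail bound

$$
\nu(dz)\ge a_1e^{-a_2|z|}dz\qquad(|z|>z_0)\tag{19}
$$

for some $a_1,a_2>0$. Write $\lambda(t)^2=2\int_0^{\lambda(t)}p\,dp$. By Fubini's theorem, (E) is equivalent to

$$
\int_0t\,\lambda(t)^2\,dt<\infty .\tag{20}
$$

Since $\lambda$ decreases in $t$, this implies $t\lambda(t)\to0$, which is (A).

We have $t\ge\lambda^{-2}$ for small $t$, so (19) extends (18) to all $z\neq0$. Consequently $|q_t'|\le\lambda(t)q_t$ everywhere.

Let $\phi$ be a smooth probability density supported in $[-\frac12,\frac12]$, and put

$$
\kappa_t(z)=\lambda\phi(\lambda(z+\theta)),\qquad\theta=\log\int e^{y/\lambda}\phi(y)\,dy .
$$

Then $\kappa_t$ is supported in $|z|\le1/\lambda$, and $\int\kappa_t=\int e^z\kappa_t=1$. Define

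$$
\boxed{\,b_t(x,dz)=c\left[\kappa_t(z)\,\frac{q_t'(x)}{q_t(x)}-\kappa_t'(z)\right]dz\,}\tag{21}
$$

Integration by parts gives (6). In the variable $y=x+z$, the density of $q_t(x)b_t(x,dz)$ is $\partial_x[cq_t(x)\kappa_t(y-x)]$. Its integral over $x$ is zero and its integral over $y$ is $cq_t'(x)$. Hence $\mathcal B_tq_t=-cq_t'$.

The density in (21) is at most $C\lambda^2$ in modulus, while $\nu(z)\ge\lambda/(et)$ on its support. Therefore

$$
|h_t|\le Ct\lambda,\qquad\|b_t\|\le C\lambda,\qquad\int h_t^2\,d\nu\le Ct\lambda^2 .
$$

On a sufficiently short horizon, (20) thus makes (21) a tilt with bounded $\Lambda_T$. Its density $Z$ has moments of all orders.

The difference between the tilted law $\mu_t$ and $q_t$ solves (9) with $e_u=0$. By (10),

$$
\|\mu_t-q_t\|\le\|\mu_s-q_s\|\le\langle|Z_s-1|\rangle+|c|s\lambda(s)\to0\qquad(s\to0).
$$

So we have a supporting measure. Joining finitely many short intervals covers any horizon and preserves the moments. Together with Results 1 and 2, this gives the following.

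> **Result 3.** Under (17), a supporting measure exists if and only if $R(p)/p\to\infty$. Under (17) and (19), one of finite relative entropy exists if and only if $\int^\infty p\,R(p)^{-2}dp<\infty$. In that case one can be built from (21), and its density has all positive and negative moments.

The two thresholds differ. Take exponential tails and $\nu(z)\asymp z^{-2}\log^\gamma(1/|z|)$ near zero.

| Exponent | Supporting measures |
|---|---|
| $\gamma\le0$ | none |
| $0<\gamma\le\frac12$ | exist, but all have infinite entropy |
| $\gamma>\frac12$ | exist, with a density having all moments |

### D. Truncated Lévy Distributions

These distributions [3] have the Lévy density

$$
\nu(z)=a_\pm\,e^{-M_\pm|z|}\,|z|^{-1-\alpha}\qquad(\pm z>0),\tag{22}
$$

with $0<\alpha<2$, $a_\pm\ge0$, $a_++a_->0$, $M_+>1$ and $M_->0$. They satisfy (L) and $R(p)\asymp p^\alpha$. For $\alpha\le1$, condition (A) fails.

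For $\alpha>1$ and $a_\pm>0$, Result 3 applies. To cover one-sided jumps as well, it is enough to assume $\nu(z)\ge a|z|^{-1-\alpha}$ near the origin on one side.

For small $t$, the law of $X_t$ then has that of $t^{1/\alpha}Y$ as a convolution factor. Here $Y$ is a fixed infinitely divisible variable with Lévy density $a|z|^{-1-\alpha}$ on $(0,1)$ or on $(-1,0)$. By Section III A, the density of $Y$ has an integrable derivative. This gives the known gradient estimate $\|D_t'\|\le Ct^{-1/\alpha}$ (compare [18]). Since $\alpha>1$, condition (16) holds with $\lambda_s=0$.

> **Result 4.** For the distributions (22) with $c\ne0$, the natural prices come from an equivalent martingale measure if and only if $\alpha>1$. For $\alpha\le1$, European claims traded at their natural prices admit a free lunch with bounded risk.

The index $\alpha\approx1.4$ reported for the S&P 500 in [19] lies in the consistent range.

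The negative conclusion holds whenever $\nu(z)=O(z^{-2})$ at the origin, since then $R(p)=O(p)$. This includes the Meixner, normal inverse Gaussian, variance gamma and generalized hyperbolic processes [4,20].

### E. Condition (B) Cannot Be Dropped

Without regular variation, (A) need not imply (B). For $n\ge3$, let jumps of *level* $n$ be uniform on $[-a_n,a_n]$ and arrive at rate $N_n$. Starting from $v_3=1$, put

$$
N_n=v_n/a_n^2,\qquad t_n=\frac{\log(n\log n)}{N_n},\qquad v_{n+1}=\frac{t_n}{\sqrt{\log n}} .
$$

At each step choose $a_n<a_{n-1}/2$, with $a_2=1$, so small that

$$
v_{n+1}\le v_n/2,\qquad t_n/a_n\le2^{-n},\qquad t_n\sum_{j<n}N_j\le2^{-n}.
$$

The resulting symmetric process has $c<0$ and satisfies (L). For $1/a_n\le p\le1/a_{n+1}$,

$$
CR(p)\ge N_n+v_{n+1}p^2\ge2p\sqrt{N_nv_{n+1}} .
$$

Since $N_nv_{n+1}\to\infty$, condition (A) holds.

Let $E_n$ be the event that no jump of level $n$ occurs before $t_n$. These events are independent and have probability $1/(n\log n)$, so infinitely many occur. Almost surely, for large $n$, no jump of a lower level occurs before $t_n$.

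The contribution $Y_n$ of the higher levels to $X_{t_n}$ has variance at most $t_n^2/\sqrt{\log n}$. By independence and Chebyshev's inequality,

$$
\pi_n\equiv P\big(E_n,\ |Y_n|\ge|c|t_n/2\big)\le\frac{4}{c^2\,n\log^{3/2}n},
$$

which is summable. Hence $A_n=\{|X_{t_n}|<|c|t_n/2\}$ occurs infinitely often, $P$-almost surely.

Given that a jump of level at most $n$ has occurred, $X_{t_n}$ has a density bounded by $1/(2a_n)$. Any $Q$ with the natural one-time distributions therefore satisfies

$$
Q(A_n)=P\big(|X_{t_n}+ct_n|<|c|t_n/2\big)\le\pi_n+\frac{|c|t_n}{2a_n}.
$$

This is summable, so only finitely many $A_n$ occur under $Q$. Every such $Q$ is singular to $P$. By Result 1, (B) fails.

## VI. Conclusion

Whether the natural prices come from an equivalent martingale measure is decided at the shortest maturities, by conditions (A) and (B). For truncated Lévy distributions with $\alpha>1$, the pricing formula of [1] is thereby justified for all strikes and maturities, although its path measure is singular. For $\alpha\le1$ it admits a free lunch unless the stock already grows at the riskless rate.

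These results establish consistency of the prices, not uniqueness, and the market remains incomplete. We have not settled whether (L) can be removed from the converse in Result 1, or how far (E) is sufficient outside the class (17), (19).
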